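\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Compactness from the boundary metric]{Compactness of Einstein Manifolds from the Boundary Metric Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove compactness theorems for manifolds with boundary that need no upper bound on the mean curvature. Assume bounds on the Ricci curvature, the inradius and the intrinsic geometry of the boundary, and a positive lower bound on the mean curvature. Then the boundary is uniformly bi-Lipschitz embedded and no ball collapses. Limits have connected interior, which is regular outside a set of codimension four.

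These hypotheses hold automatically for all mean convex Ricci-flat manifolds whose boundary metrics lie in a compact set of metrics of positive scalar curvature. In dimension four, the boundary metric and the Euler characteristic bound the $L^2$ norm of the curvature, and they determine the manifold up to finitely many diffeomorphism types.

As an application, Cohn-Vossen's rigidity theorem extends to Ricci-flat manifolds that are spin or of dimension at most seven, and it is stable without a priori bounds.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how far the intrinsic geometry of the boundary controls a compact manifold with bounded Ricci curvature. We write $(\Sigma,h)$ for the boundary of $(M^n,g)$, $\nu$ for the outward normal, $S=\nabla\nu$ for the second fundamental form, $H=\tr S$ and $\tau=\dist(\cdot,\Sigma)$.

Convergence theory with boundary goes back to Kodani \cite{Ko}, who assumed bounds on the sectional curvature and on $S$. Anderson, Katsuda, Kurylev, Lassas and Taylor \cite{AKKLT} worked with Ricci bounds, a Lipschitz bound on $H$, and lower bounds on three injectivity radii. Knox \cite{Kn} reduced the Lipschitz bound to a pointwise one. He also dispensed with the injectivity radii in the class $\mathcal M_+$ given by
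\begin{gather*}
|\sec(M)|\le K_0,\quad |\sec(\Sigma)|\le K_0,\quad 1/H_0<H\le H_0,\\
\diam(M)\le D_0,\quad \vol(\Sigma)\ge A_0,
\end{gather*}
by showing that the boundary prevents the interior from collapsing. Gromov--Hausdorff theories under bounds on $S$ are developed in \cite{Wo,YZ,HY}. Noncollapsed limits with convex boundary are studied in \cite{BNS}, and intrinsic flat limits in \cite{Pe}.

A main motivation for such theorems is the boundary value problem for Einstein metrics. Its local theory is well developed \cite{An08,AH}, and Anderson \cite{An08} raised the global question of when the boundary data control the solution. The most basic datum is the boundary metric. For $n=3$, finding a Ricci-flat ball with given $h$ is Weyl's embedding problem. In this Dirichlet problem $H$ is one of the unknowns, and so are the sectional curvature, the volume and the injectivity radius. The noncollapsing results above therefore do not apply.

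We remove all of these hypotheses. For $n\ge3$ and $\Lambda\ge1$, let $\mathcal R=\mathcal R(n,\Lambda)$ be the class of smooth, compact, connected Riemannian $n$-manifolds with nonempty boundary satisfying
\begin{gather*}
|\Ric_g|\le\Lambda,\qquad H\ge1/\Lambda,\qquad \max\tau\le\Lambda,\\
|\Ric_h|\le\Lambda,\qquad \operatorname{inj}(\Sigma,h)\ge1/\Lambda,\qquad \vol(\Sigma,h)\le\Lambda .
\end{gather*}
This class contains $\mathcal M_+$ for suitable $\Lambda$. More importantly, it contains the solutions of the Dirichlet problem. The Gauss equation reads
\begin{equation}\label{gauss}
H^2-|S|^2=R_h-R_g+2\Ric_g(\nu,\nu).
\end{equation}
If $g$ is Ricci-flat and $R_h>0$, then $H$ cannot vanish. Once the sign $H>0$ is chosen, $(M,g)$ lies in $\mathcal R(n,\Lambda)$ with $\Lambda$ depending only on $h$ (Lemma \ref{inclusion}). Positive scalar curvature of $h$ thus takes the place of positive Gauss curvature in Weyl's problem.

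Theorem \ref{estimates} gives a priori estimates for $\mathcal R$ at every point and every scale, up to the boundary. Intrinsic and extrinsic distances on $\Sigma$ are comparable, every ball of radius $r\le1$ has volume comparable to $r^n$, and the interior cannot pinch. It follows (Theorem \ref{precompact}) that $\mathcal R$ is precompact without collapse. A limit contains the limiting boundary, and its interior is connected and regular outside a set of codimension four.

In dimension four we show (Proposition \ref{energy}) that
\[
\int_M|\Rm|^2\le32\pi^2\chi(M)+C(\Lambda).
\]
We then prove in Theorem \ref{four} that the Einstein manifolds in $\mathcal R(4,\Lambda)$ with bounded Euler characteristic have finitely many diffeomorphism types, and that they subconverge to orbifolds. This carries the theorems of \cite{An89,BKN,Ti,AC} over to the Dirichlet problem. In particular:

\begin{quote}
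\emph{A metric of positive scalar curvature on a closed $3$-manifold bounds only finitely many diffeomorphism types of mean convex Ricci-flat $4$-manifolds of a given Euler characteristic. On the $4$-ball, all such fillings satisfy $|\Rm|\le C\tau^{-2}$, with $C$ depending only on the boundary metric.}
\end{quote}

The closest results we know concern other boundary conditions. Liu \cite{Liu} treats hyperk\"ahler $4$-manifolds, with boundary data that determine $S$. The papers \cite{CGQ,CG,MWYZ} treat conformally compact Einstein $4$-manifolds.

Our application is to Cohn-Vossen's theorem that an ovaloid is determined by its metric. Knox \cite{Kn} showed that it is stable for simply connected $3$-manifolds within $\mathcal M_+$. In Theorem \ref{stability} we take a smooth strictly convex body $N\subset\R^n$ and a manifold with small Ricci curvature whose boundary metric is $C^2$ close to that of $\partial N$. We show that the manifold is $C^{1,\alpha}$ close to $N$ outside a thin boundary layer. The only other hypotheses are the sign of $H$ and those of the positive mass theorem.

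Our convergence is weaker at the boundary than that of \cite{Kn}. In the class $\mathcal R$ this is unavoidable, since edges can form (Example \ref{edge}). We do not know whether edges can form for Ricci-flat metrics with $R_h>0$. So we obtain no pointwise bound on $H$, and we do not claim an existence theorem for the Dirichlet problem.

Several tools are borrowed. The boundary maximum principle of Proposition \ref{gradient} is of the type used by Hang and Wang \cite{HW09}. Summing Reilly's formula over coordinate functions comes from \cite{HW07,MW}. Global bounds for $\int_\Sigma H$ appear in \cite{ST,MW,SWW}. Lemma \ref{contact} adapts the contact set method of Cabr\'e \cite{Ca} and Savin \cite{Sa}. What makes these tools work without a collar is a consequence of \eqref{gauss}: the negative part of $S$ is at most a multiple of $H$. In directions close to the normal, a large second fundamental form then only helps.

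Section \ref{sec:ex} contains examples, and Section \ref{sec:pre} collects standard facts. The a priori estimates are proved in Section \ref{sec:comp}, the compactness theorems in Section \ref{sec:cpt}, and the stability theorem in Section \ref{sec:stab}.

\section{Examples}\label{sec:ex}

The first example shows that limits need not be regular at the boundary.

\begin{example}\label{edge}
Let $D_k\subset\R^2$ be smooth convex domains with boundary curvature at least $1$ that converge to a lens. Put $M_k=D_k\times T^{n-2}$, with a fixed flat torus. Both $M_k$ and $\partial M_k$ are flat, and the $M_k$ lie in one class $\mathcal R$. The boundary injectivity radius tends to zero, and $\int H^p\to\infty$ for every $p>1$. The limit has edges, where the volume density is less than $1/2$. So it is not given by a continuous metric on a smooth manifold with boundary. The exponent in Theorem \ref{estimates}(iv) is attained along the edges.
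\end{example}

The lower bound on $H$ is needed, and so is its sign.

\begin{example}
If instead the $D_k$ are ellipses converging to a segment, then $H>0$ and the other conditions hold uniformly, but $M_k$ collapses. The complement of a unit ball in a large flat torus has the same boundary metric as the ball. It has $H<0$ and arbitrarily large volume.
\end{example}

Finally, interior singularities do occur.

\begin{example}
Cut the Eguchi--Hanson metric with parameter $a$ at radius $1$, and let $a\to0$. The boundary metrics converge smoothly to the round metric on $\mathbb{RP}^3$. The manifolds converge to $B^4/\mathbb Z_2$.
\end{example}

\section{Preliminary Results}\label{sec:pre}

Put $m=n-1$. Balls $B_r(x)$ refer to the length metric $\dist$ of $M$. We write $\dist_h$ for the intrinsic distance of $\Sigma$, and $D_r$ for the ball of radius $r$ about $0\in\R^m$. A \emph{foot} of $x\in M$ is a nearest point of $\Sigma$. Positive constants $c,C$ depend only on the class under discussion.

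Most of our estimates hold in the larger class $\mathcal R_-(n,\Lambda)$. It is defined by replacing $|\Ric_g|\le\Lambda$ with
\[
\Ric_g\ge-\Lambda g,\qquad S\ge-\Lambda H\,h .
\]

\subsection{Boundary charts}
By the harmonic radius estimate of \cite{An90}, there is $r_0=r_0(n,\Lambda)\le1$ such that each $q\in\Sigma$ is the center of a smooth chart $y=y_q$ onto $D_{4r_0}$ with
\begin{equation}\label{chart}
h_{ij}(0)=\delta_{ij},\qquad \tfrac12\delta_{ij}\le h_{ij}\le2\delta_{ij},\qquad|\partial h_{ij}|\le C .
\end{equation}
By the same paper, the boundaries form a $C^{1,\alpha}$ precompact family.

\subsection{Normal geodesics}
Along an inward normal geodesic $\sigma$, before the cut locus, the tensor $S(t)=-\nabla^2\tau$ and the area element $j(t)$ of the level sets satisfy
\begin{equation}\label{riccati}
S'=S^2+R(\cdot,\dot\sigma)\dot\sigma,\qquad (\tr S)'\ge\frac{(\tr S)^2}{m}+\Ric(\dot\sigma,\dot\sigma),\qquad(\log j)'=-\tr S .
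\end{equation}
In $\mathcal R_-$ we therefore have $\tr S(t)\ge-\Lambda t$ and
\begin{equation}\label{jac}
j(t)\le e^{\Lambda t^2/2}j(t')\quad\text{for }0\le t'\le t .
\end{equation}
This gives the Heintze--Karcher inequality: for Borel sets $E\subset\Sigma$,
\begin{equation}\label{HK}
\vol\{x: s_1\le\tau(x)\le s_2,\ x\text{ has a foot in }E\}\le(s_2-s_1)\,e^{\Lambda s_2^2/2}\vol(E).
\end{equation}

\begin{lemma}\label{inclusion}
\begin{enumerate}[label=(\alph*)]
\item In $\mathcal R(n,\Lambda)$ we have $|S|\le CH$. Hence $\mathcal R(n,\Lambda)\subset\mathcal R_-(n,\Lambda')$ for some $\Lambda'$.
\item Fix $\lambda\in\R$. Let $\mathcal K$ be a $C^2$ compact set of metrics on a closed manifold $\Sigma^{m}$ with $R_h>(n-2)\max\{\lambda,0\}$. Then one class $\mathcal R(n,\Lambda)$ contains every compact connected $(M,g)$ with $\Ric_g=\lambda g$, boundary metric in $\mathcal K$, and $H\ge0$ at some point of each boundary component.
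\end{enumerate}
\end{lemma}

\begin{proof}
For (a), equation \eqref{gauss} gives $|S|\le H+C\le CH$.

For (b), it gives $H^2-|S|^2=R_h-(n-2)\lambda\ge c$, so $H\ge c$ everywhere. Since $|S|^2\ge H^2/m$, we also have $H^2/m+\lambda\ge R_h/(n-2)\ge c$. By \eqref{riccati}, $\tr S(t)$ increases and would become infinite in bounded time. Hence $\max\tau\le C$. The conditions on $h$ follow from the compactness of $\mathcal K$.
\end{proof}

\subsection{Harmonic functions}
Let $f$ be harmonic on $M$, with $\phi=f|_\Sigma$ and $w=\partial_\nu f$. For $X$ tangent to $\Sigma$ we have $\nabla^2f(X,\nu)=Xw-S(X,\nabla\phi)$, while $\nabla^2f(\nu,\nu)=-\Delta_h\phi-Hw$. Therefore
\begin{equation}\label{bdry}
\tfrac12\partial_\nu|\nabla f|^2=\langle\nabla w,\nabla\phi\rangle-w\Delta_h\phi-S(\nabla\phi,\nabla\phi)-Hw^2 .
\end{equation}

\subsection{Convergence theory}\label{facts}
The following known results are local. They apply to Gromov--Hausdorff convergent sequences of balls that stay away from the boundary, have bounded Ricci curvature, and have volume bounded below.
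\begin{enumerate}[label=(F\arabic*)]
\item The volume measures converge to $n$-dimensional Hausdorff measure. Outside a closed set of Hausdorff dimension at most $n-4$, the convergence is $C^{1,\alpha}$, and it is smooth if the metrics are Einstein \cite{An90,CC,CN}.
\item Suppose $\Ric\to0$, and there are uniformly Lipschitz harmonic maps $F_i$ to $\R^n$ with $\nabla^2F_i\to0$ in $L^2$ and $F_i^*g_{Euc}-g_i\to0$ in $L^1$. Then the limit has no singular points, and the $F_i$ subconverge to a local isometry \cite{An90,CC}.
\item Suppose $n=4$, the metrics are Einstein, and $\int|\Rm|^2$ is bounded. Then the limit is an orbifold with isolated singular points. At each of them a definite amount of $\int|\Rm|^2$ concentrates, and a nonflat Ricci-flat ALE manifold arises as a rescaled limit \cite{An89,BKN,Ti}.
\item In the setting of (F3), suppose compact domains converge, smoothly near their boundaries, to a compact domain of the orbifold. Then they have finitely many diffeomorphism types \cite{AC,Ba}.
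\end{enumerate}

\section{Comparison Theory}\label{sec:comp}

This section proves the following estimates. Only a lower bound on the Ricci curvature of $M$ is used.

\begin{theorem}\label{estimates}
There are constants $c,C$, depending only on $n$ and $\Lambda$, such that every $(M,g)\in\mathcal R_-(n,\Lambda)$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\min\{\dist_h(p,q),1\}\le C\dist(p,q)$ for all $p,q\in\Sigma$.
\item $cr^n\le\vol B_r(x)\le Cr^n$ for all $x\in M$ and $r\le1$. Moreover $\vol(M)+\diam(M)\le C$.
\item Let $q\in\Sigma$ and $r\le c$. There is a point $x\in B_{Cr}(q)$ with $\tau(x)=r$. For every $t>0$, any two points of $B_r(q)\cap\{\tau\ge t\}$ are joined by a path in $B_{Cr}(q)\cap\{\tau\ge ct\}$.
\item $\int_{\Sigma\cap B_r(q)}H\le Cr^{n-2}$ for all $q\in\Sigma$ and $r\le c$. In particular $\int_\Sigma H\le C$.
\end{enumerate}
\end{theorem}

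Fix $(M,g)\in\mathcal R_-$. We start with a gradient estimate whose constant does not depend on the size of $S$.

\begin{proposition}\label{gradient}
If $f$ is harmonic with smooth boundary values $\phi$, then
\[
|\nabla f|\le C\max_\Sigma\big(|\phi|+|\nabla\phi|+|\nabla^2\phi|\big).
\]
\end{proposition}

\begin{proof}
Normalize the maximum on the right to be $1$. By Bochner's formula, $Q=|\nabla f|^2+\Lambda f^2$ is subharmonic. So it attains its maximum at a point $q\in\Sigma$. On $\Sigma$ we have $Q=w^2+|\nabla\phi|^2+\Lambda\phi^2$, and it suffices to bound $w(q)$. We may assume $w(q)^2\ge2\Lambda$.

The tangential derivatives of $Q$ vanish at $q$. This gives $|w||\nabla w|\le1+\Lambda$, and so $|\nabla w|\le C$ there. Also $-S(\nabla\phi,\nabla\phi)\le\Lambda H\le\frac12Hw^2$. By \eqref{bdry},
\[
0\le\tfrac12\partial_\nu Q\le C|w|-\tfrac12Hw^2\quad\text{at }q .
\]
Since $H\ge1/\Lambda$, we get $|w(q)|\le C$.
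\end{proof}

For $q\in\Sigma$, multiply $y_q$ by a cutoff that equals $1$ on $\{|y_q|\le2r_0\}$ and is supported in $\{|y_q|<3r_0\}$. Let $F=F_q:M\to\R^m$ be the harmonic extension. By Proposition \ref{gradient} it is $L$-Lipschitz, with $L=L(n,\Lambda)\ge1$.

Apply the proposition also to a bump function that equals $1$ at $q$ and is supported in $\{|y_q|<r_0\}$. We find $r_1=r_1(n,\Lambda)\le r_0/(10L)$ such that
\begin{equation}\label{inchart}
\Sigma\cap B_{10r_1}(q)\subset\{|y_q|<r_0\}.
\end{equation}
For $p$ in this set, $\dist_h(p,q)\le\sqrt2\,|F(p)|\le\sqrt2L\dist(p,q)$. This proves Theorem \ref{estimates}(i). If $x\in B_{5r_1}(q)$, then its feet satisfy \eqref{inchart}. Hence
\begin{equation}\label{proper}
\dist(x,q)\le\tau(x)+\sqrt2\big(|F(x)|+L\tau(x)\big)\qquad\text{for }x\in B_{5r_1}(q).
\end{equation}

The next lemma replaces the collar neighborhood used in \cite{Kn}. It shows that an interior point sees almost all of a boundary disk about its foot.

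\begin{lemma}\label{contact}
Let $0<d=\tau(x)\le r_1$, let $q$ be a foot of $x$, and let $0<\e\le c$. Put $\rho=\e^5d$ and $s=\e\rho$. The following hold with constants independent of $\e$.
\begin{enumerate}[label=(\alph*)]
\item $\vol B_{d/2}(x)\ge c\rho^md$.
\item Let $E$ be the set of points with $s\le\tau\le2s$ that have a foot in $\{|y_q|\le\rho\}$. Outside a set of volume at most $C\e s\rho^m$, each point of $E$ is joined to $x$ by a geodesic of length at most $2d$ lying in $\{\tau\ge s/2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\dist(x,\cdot)$. For $z\in\overline D_\rho$ define
\[
\phi_z=\frac{\min\{|F-z|,2\rho\}^2}{2\e^3d},\qquad\psi(z)=\min_\Sigma(u+\phi_z)-d .
\]
The function $\phi_z$ is $2L\e^2$-Lipschitz on $M$. Since $u\ge d$ on $\Sigma$, we have $\psi\ge0$ and $\psi(0)=0$.

Let $p\in\Sigma$ minimize $u+\phi_z$. Comparison with $q$ gives $|F(p)-z|\le\rho$ and $\ell:=u(p)\le2d$. By \eqref{inchart}, $\phi_z=|y-z|^2/(2\e^3d)$ on $\Sigma$ near $p$. Let $\sigma:[0,\ell]\to M$ be a shortest path from $x$ to $p$.

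\emph{Step 1: $\sigma$ is an almost normal geodesic.}
Let $p'$ be a foot of $x'=\sigma(\ell-t)$. Then $u(p')\le\ell-t+\tau(x')$ and $\dist(p,p')\le2t$. Minimality of $p$ gives $t-\tau(x')\le\phi_z(p')-\phi_z(p)\le4L\e^2t$. Thus
\begin{equation}\label{cone}
(1-\e)t\le\tau(\sigma(\ell-t))\le t .
\end{equation}
So $\sigma$ is a geodesic that meets $\Sigma$ only at $p$, and it does so transversally. Write $\dot\sigma(\ell)=\cos\alpha\,\nu+\sin\alpha\,e$, where $e$ is a unit vector tangent to $\Sigma$. The first variation formula gives $|\sin\alpha|\le2L\e^2$.

The point $p$ is not conjugate to $x$ along $\sigma$. Indeed, consider the second variation $I$ of length plus $\phi_z$, among curves from $x$ to $\Sigma$. It is nonnegative. A Jacobi field $V$ vanishing at both ends has $I(V,V)=0$, so it lies in the kernel of $I$. Then $V'(\ell)$ is orthogonal to $T_p\Sigma$ as well as to $\dot\sigma$, and so $V=0$.

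The lengths of the nearby geodesics from $x$ therefore define a smooth function $\tilde u\ge u$ near $p$, with $\tilde u(p)=u(p)$. Laplacian comparison gives $\Delta\tilde u(p)\le C/d$.

\emph{Step 2: the Hessian at $p$.}
Since $\nabla^2\tilde u(\nabla\tilde u,\cdot)=0$, we have $\nabla^2\tilde u(\nu,\nu)=\tan^2\!\alpha\,\nabla^2\tilde u(e,e)$. On $T_p\Sigma$ we have $\nabla^2\tilde u=\nabla_h^2\tilde u+\cos\alpha\,S$. Hence
\[
\Delta\tilde u=\Delta_h\tilde u+\tan^2\!\alpha\,\nabla_h^2\tilde u(e,e)+\cos\alpha\,\big(H+\tan^2\!\alpha\,S(e,e)\big).
\]
The last term is nonnegative for small $\e$, because $S\ge-\Lambda Hh$. In the chart this gives
\[
a^{ij}\partial_{ij}\tilde u\le C/d,\qquad a^{ij}=h^{ij}+\tan^2\!\alpha\,e^ie^j=\delta^{ij}+O(\e^4).
\]
The function $\tilde u+\phi_z$ has a local minimum on $\Sigma$ at $p$. So, with $D$ denoting coordinate derivatives,
\[
z=y+\e^3d\,D\tilde u,\qquad P:=\mathrm{Id}+\e^3d\,D^2\tilde u\ge0\qquad\text{at }p .
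\]
It follows that $(1-C\e^4)\tr P\le a^{ij}P_{ij}\le m+C\e^3$. Thus $\tr P\le m+C\e^3$, and
\begin{equation}\label{hess}
\det P\le1+C\e^3,\qquad\tr D^2\tilde u\le C/d .
\end{equation}

\emph{Step 3: most contact points are close to $z$.}
For small $\xi\in\R^m$ we have
\[
\psi(z+\xi)\le\tilde u(y(p)+\xi)+\phi_z(p)-d,
\]
with equality at $\xi=0$. By \eqref{hess}, $\Delta\psi\le C/d$ on $D_\rho$ in the barrier sense. Since $\psi(0)=0$, the mean of $\psi$ over $D_\rho$ is at most $C\rho^2/d$. If $|y(p)-z|>\e\rho$, then $\psi(z)\ge\rho^2/(2\e d)$. So this happens only for $z$ in a set of measure at most $C\e|D_\rho|$.

\emph{Step 4: volumes.}
Consider all paths $\sigma$ as above, for all $z\in\overline D_\rho$, whose endpoints satisfy $|y(p)|\le(1+\e)\rho$. Their initial vectors form a compact subset $\mathcal C$ of the unit sphere in $T_xM$. For unit vectors $v$ near $\mathcal C$, the geodesic $\sigma_v$ first meets $\Sigma$ transversally, at a time $\ell(v)$. The map
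\[
\zeta^i(v)=y^i\big(\sigma_v(\ell(v))\big)+\e^3d\,\big\langle\dot\sigma_v(\ell(v)),\partial_i\big\rangle
\]
is smooth there. By Step 3, $|\zeta(\mathcal C)|\ge(1-C\e)|D_\rho|$.

Let $J(v,t)$ be the volume element in polar coordinates at $x$. On $\mathcal C$ the Jacobian of $\zeta$ equals $J(v,\ell)\det P/(\cos\alpha\sqrt{\det h})$. By \eqref{hess} and the area formula,
\[
\int_{\mathcal C}J(v,\ell(v))\,dv\ge(1-C\e)|D_\rho| .
\]
The geodesics $\sigma_v$, $v\in\mathcal C$, are minimizing, so they are disjoint apart from their endpoints. Bishop's inequality gives $J(v,t)\ge cJ(v,\ell)$ for $d/4\le t\le d/2$. This proves (a).

It also gives $J(v,\ell-t)\ge(1-C\e)J(v,\ell)$ for $t\le2s$. Thus the set
\[
E_1=\{\sigma_v(\ell(v)-t):v\in\mathcal C,\ s\le t\le2s\}
\]
has volume at least $(1-C\e)s|D_\rho|$. Let $E_2$ consist of the points with $(1-\e)s\le\tau\le2s$ that have a foot in $\{|y|\le(1+5L\e)\rho\}$. It contains $E$, and by \eqref{cone} it contains $E_1$. By \eqref{HK} and \eqref{chart}, $\vol(E_2)\le(1+C\e)s|D_\rho|$. Hence $\vol(E\setminus E_1)\le C\e s\rho^m$. Together with \eqref{cone}, this proves (b).
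\end{proof}

\begin{proof}[Proof of Theorem \ref{estimates}]
Part (i) was proved above.

\emph{Part (iii).} Put $R=4Lr$ and
\[
\Omega=\{x\in B_{5r_1}(q):|F_q(x)|<R,\ \tau(x)<R\},\qquad\Phi=(F_q,\tau).
\]
For $r\le c$, inequality \eqref{proper} gives $B_{3r}(q)\subset\Omega\subset B_{Cr}(q)\subset B_{r_1}(q)$. So $\Phi:\Omega\to D_R\times[0,R)$ is proper. It maps $\Phi^{-1}(D_R\times\{0\})=\Omega\cap\Sigma$ diffeomorphically onto $D_R\times\{0\}$. Its degree mod $2$ is therefore $1$. In particular it is onto, which gives a point with $\tau=r$.

Let $\e$ be small, to be fixed below, and put $s_0=\e^6t/4$. Each component of $\Omega\cap\{\tau>s_0\}$ maps properly to the connected set $D_R\times(s_0,R)$, so it has a degree mod $2$. Let $x\in B_r(q)$ with $\tau(x)\ge t$, and let $U$ be the component containing $x$. We claim that $U$ has degree $1$ and that all other components have degree $0$. Then $U$ does not depend on $x$, and (iii) follows.

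Apply Lemma \ref{contact} to $x$ and a foot $q'$ of $x$. Consider the box
\[
\mathcal B=\big(y_q(q')+D_{\rho/10}\big)\times(s,2s)\subset D_R\times(s_0,R).
\]
Suppose $x'\in\Omega$ has $\Phi(x')\in\mathcal B$, and let $p$ be a foot of $x'$. Then $|y_q(p)-y_q(q')|\le\rho/10+2Ls\le\rho/5$. So $|y_{q'}(p)|\le\rho$, and $x'\in E$.

The geodesics in Lemma \ref{contact}(b) lie in $B_{3r}(q)\cap\{\tau>s_0\}$, and hence in $U$. Thus $\Phi^{-1}(\mathcal B)\setminus U$ has volume at most $C\e s\rho^m$. As $\Phi$ is Lipschitz, the image of this set has measure less than $|\mathcal B|$ once $\e=\e(n,\Lambda)$ is small. So some point of $\mathcal B$ has all its preimages in $U$. This proves the claim.

\emph{Part (ii).} Let $\tau(x)>0$. On a shortest path from $x$ to $\Sigma$, take the point $x'$ with $\tau(x')=\min\{\tau(x),r_1\}$. Lemma \ref{contact}(a) at $x'$ gives $\vol B_{\tau(x)}(x)\ge c\tau(x)^n$. By the Bishop--Gromov inequality, both bounds in (ii) hold when $r\le\tau(x)$. The lower bound then holds for $r\le4\tau(x)$.

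Now let $x\in M$ be arbitrary, with foot $q$. If $r>4\tau(x)$, then $B_r(x)\supset B_{r/2}(q)$. By (iii) this contains an interior ball of radius $cr$, which gives the lower bound. If $r>\tau(x)$, all feet of points of $B_r(x)$ lie in $B_{4r}(q)$. The upper bound then follows from (i) and \eqref{HK}. Finally, \eqref{HK} bounds $\vol(M)$, and a packing argument bounds the diameter.

\emph{Part (iv).} Let $r\le r_1$. Take a Lipschitz cutoff $\eta$ that equals $1$ on $B_r(q)$, vanishes outside $B_{2r}(q)$, and has $|\nabla\eta|\le1/r$. Put
\[
b_{ij}=\eta^2\,h_{ij}\circ F,\qquad G^{ij}=\langle\nabla F^i,\nabla F^j\rangle,\qquad w^i=\partial_\nu F^i .
\]
Bochner's formula gives $b_{ij}\Delta G^{ij}\ge\eta^2(|\nabla^2F|^2-C)$. Also $|\langle\nabla b_{ij},\nabla G^{ij}\rangle|\le Cr^{-1}\eta|\nabla^2F|$. The divergence theorem and (ii) then give
\[
\int_\Sigma b_{ij}\,\partial_\nu G^{ij}\ge-Cr^{n-2}.
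\]
On $\Sigma$ we have $h_{ij}S(\nabla y^i,\nabla y^j)=H$. So the polarized form of \eqref{bdry} yields
\[
\tfrac12b_{ij}\,\partial_\nu G^{ij}\le\eta^2\big(\partial_iw^i+C-H\big).
\]
Integrate the term $\partial_iw^i$ by parts and use $|w|\le L$. We obtain $\int_\Sigma\eta^2H\le Cr^{n-2}$.
\end{proof}

By (ii) and a covering argument, the path in (iii) can be taken to have length at most $C(r/t)^nr$, after adjusting the constants.

\section{Compactness Theorems}\label{sec:cpt}

\begin{theorem}\label{precompact}
Every sequence $(M_i,g_i)\in\mathcal R(n,\Lambda)$ has a subsequence with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $M_i$ converges in the Gromov--Hausdorff topology to a compact space $X$. The volume measures converge to $\mathcal H^n$, and $cr^n\le\mathcal H^n(B_r(x))\le Cr^n$ for all $x\in X$ and $r\le1$.
\item $(\Sigma_i,h_i)$ converges in $C^{1,\alpha}$ to some $(\Sigma,h)$. The inclusions converge to an embedding $\Sigma\to X$ that is bi-Lipschitz on each component.
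\item $X^\circ=X\setminus\Sigma$ is connected and dense. Outside a closed subset of $X^\circ$ of dimension at most $n-4$, the convergence on $X^\circ$ is locally $C^{1,\alpha}$, for all $\alpha<1$. It is smooth there if the $g_i$ are Einstein.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{estimates}(ii) and Gromov's criterion give the limit $X$. Part (b) follows from Theorem \ref{estimates}(i). The functions $\tau_i$ converge to $\tau=\dist(\cdot,\Sigma)$, and (F1) applies on $\{\tau>0\}$. By \eqref{HK}, $\vol\{\tau_i\le t\}\le Ct$, so no volume concentrates on $\Sigma$. This gives (a) and the regularity in (c).

Density follows from Theorem \ref{estimates}(iii). For connectedness, take two points of $M_i$ with $\tau\ge t$, where $t$ is small. Join them by a chain of points with steps at most $t$. Replace each point of the chain that has $\tau<t$ by a point with $\tau=t$ within distance $Ct$. By Theorem \ref{estimates}(iii), consecutive points are joined inside $\{\tau\ge ct\}$. This property passes to the limit.
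\end{proof}

We turn to dimension four. Let $\mathcal E=\mathcal E(\Lambda,\chi_0)$ consist of the Einstein manifolds in $\mathcal R(4,\Lambda)$ with $\chi(M)\le\chi_0$.

\begin{theorem}\label{four}
\begin{enumerate}[label=(\alph*)]
\item For a sequence in $\mathcal E$, the space $X^\circ$ of Theorem \ref{precompact} is an Einstein orbifold with at most $C$ singular points. The interior of every tangent cone of $X$ at a point of $\Sigma$ is isometric, as a Riemannian manifold, to an open convex subset of $\R^4$.
\item $\mathcal E$ contains only finitely many diffeomorphism types.
\item If $(M,g)\in\mathcal E$ and $M$ is the $4$-ball, then $|\Rm|\le C\tau^{-2}$. In particular, limits of such manifolds have no orbifold points.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. Let $\kappa_1\ge\kappa_2\ge\kappa_3$ be the principal curvatures of $\Sigma$, and put $\mu=\max\{-\kappa_3,0\}$. The starting point is that the cubic boundary term in the Gauss--Bonnet formula has a favorable sign.

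\begin{proposition}\label{energy}
Every $(M,g)\in\mathcal R(4,\Lambda)$ satisfies
\[
\int_M|\Rm|^2+\int_\Sigma\mu^3\le32\pi^2\chi(M)+C .
\]
\end{proposition}

\begin{proof}
Let $K_{ij}$ be the sectional curvatures of $h$ on the principal planes. With the Gauss equation, the Chern--Gauss--Bonnet formula reads
\[
32\pi^2\chi(M)=\int_M\big(|\Rm|^2-4|\Ric|^2+R_g^2\big)+8\int_\Sigma\big(\kappa_1K_{23}+\kappa_2K_{13}+\kappa_3K_{12}-\det S\big).
\]
The $K_{ij}$ are bounded because $\dim\Sigma=3$. By Lemma \ref{inclusion}(a) and Theorem \ref{estimates}, so are $\int_\Sigma|S|$ and $\vol(M)$. Hence
\[
\int_M|\Rm|^2-8\int_\Sigma\det S\le32\pi^2\chi(M)+C .
\]
It remains to show that $\mu^3\le-8\det S+C$.

By \eqref{gauss}, the quantity $\sigma_2=\kappa_1\kappa_2+\kappa_1\kappa_3+\kappa_2\kappa_3$ is bounded. Newton's inequality $3H\det S\le\sigma_2^2$ then gives $\det S\le C$. This settles the case of bounded $\mu$. If $\mu>0$, then $\kappa_1+\kappa_2\ge\mu$, and so
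\[
\kappa_1\kappa_2=\sigma_2+\mu(\kappa_1+\kappa_2)\ge\mu^2-C.
\]
Thus $-\det S\ge\mu^3-C\mu$, which settles the case of large $\mu$.
\end{proof}

For $q\in\Sigma$ and $r\le1$, define the scale invariant quantity
\[
\beta(q,r)=r^{-2}\Big(\int_{B_r(q)}|\Rm|+\int_{\Sigma\cap B_r(q)}\mu\Big).
\]
It is small except at boundedly many places and scales.

\begin{lemma}\label{count}
For each $\e>0$ there is $C_\e$ with the following property. Every $M\in\mathcal E$ has at most $C_\e$ pairs $(q^j,r^j)$ such that, whenever $\beta(q,r)>\e$, for some $j$,
\[
C_\e^{-1}r^j\le r\le C_\e r^j,\qquad\dist(q,q^j)\le C_\e r^j .
\]
\end{lemma}

\begin{proof}
Suppose $\beta(q,r)>\e$, and let $0<a<1$. By Theorem \ref{estimates}, the sets where $r^2|\Rm|<a$ or $r\mu<a$ contribute at most $Ca$ to $\beta(q,r)$. By Proposition \ref{energy}, so do the sets where $r^2|\Rm|>1/a$ or $r\mu>1/a$. Fix $a=a(\e)$ so that the remaining sets contribute at least $\e/2$. Then
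\[
\int_{B_r(q)\cap\{a\le r^2|\Rm|\le1/a\}}|\Rm|^2+\int_{\Sigma\cap B_r(q)\cap\{a\le r\mu\le1/a\}}\mu^3\ge\frac{a^2\e}{2}.
\]
Call two such pairs $(q,r)$ independent if their balls are disjoint, or if their radii differ by a factor greater than $a^{-2}$. For independent pairs the domains of integration above are disjoint. So a maximal independent family has bounded size, and it has the required property.
\end{proof}

A \emph{blow-up} is a pointed Gromov--Hausdorff limit $(Y,q)$ of $(M_i,r_i^{-2}g_i,q_i)$, where $M_i\in\mathcal E$, $q_i\in\Sigma_i$ and $r_i\to0$. Such limits exist along subsequences by Theorem \ref{estimates}(ii). They carry a limit function $\tau$, and they inherit Theorem \ref{estimates}(ii) and (iii) at all scales. In particular $\tau$ is unbounded, and the interior $Y^\circ=\{\tau>0\}$ is connected. By (F3), $Y^\circ$ is a Ricci-flat orbifold with finitely many singular points.

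\begin{lemma}\label{convex}
Suppose that $\beta(q_i,Rr_i)\to0$ for every fixed $R$. Then $Y^\circ$ has no singular points, and it is isometric to an open convex set $\Omega\subset\R^4$ with $\tau=\dist(\cdot,\partial\Omega)$. There is a unit vector $v$ such that
\begin{equation}\label{slope}
\tau(x+tv)\ge\tau(x)+2c_0t\qquad\text{for }x\in\Omega,\ t\ge0,
\end{equation}
where $c_0>0$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
We work with the rescaled metrics. The hypothesis shows that $Y^\circ$ is flat.

We first show that $\tau$ is concave. Let $x\in M_i$ lie off the cut locus of $\Sigma_i$, on the normal geodesic $\sigma$. By \eqref{riccati},
\[
\nabla^2\tau_i\le\omega_i\,g_i,\qquad\omega_i(x)=\mu(\sigma(0))+\int_0^{\tau_i(x)}|\Rm|(\sigma(t))\,dt .
\]
Since $\tau_i$ is locally semiconcave, this holds in the sense of distributions on the interior of $M_i$. Integrating along normal geodesics and using \eqref{jac}, we get
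\[
\int_{B_R(q_i)}\omega_i\le CR\Big(\int_{\Sigma_i\cap B_{2R}(q_i)}\mu+\int_{B_{2R}(q_i)}|\Rm|\Big)\longrightarrow0 .
\]
So $\tau$ is locally concave on the smooth part of $Y^\circ$. By continuity, its lifts to the flat orbifold charts are concave too.

Any two points of $Y^\circ$ lie in one component of some set $\{\tau\ge s\}$ with $s>0$. This set is complete and locally convex. A shortest path in it lifts locally to straight segments, so $\tau$ is concave along that path. Hence a local maximum of $\tau$ would be a global one, and there is none. At a singular point, the lift of $\tau$ is concave and invariant under a group that fixes no nonzero vector. It would then have a maximum at the origin. So there are no singular points.

The same argument shows that any two points of the universal cover of $Y^\circ$ are joined by a geodesic. The developing map is therefore injective, with open convex image $\Omega$, and $Y^\circ=\Omega/\Gamma$. The lift of $\tau$ is $\dist(\cdot,\partial\Omega)$, since both give the radius of the largest ball on which the exponential map is defined.

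By Theorem \ref{estimates}(iii), there are points $x_k\in Y^\circ$ with $\tau(x_k)=2^k$ that are joined to $x_0$ by paths in $Y^\circ$ of length at most $C2^k$. By Theorem \ref{estimates}(ii), $Y^\circ$ then has Euclidean volume growth. Comparison with the volume growth of $\Omega$ shows that $\Gamma$ is finite. A finite group of isometries of a convex set has a fixed point, so $\Gamma$ is trivial.

Finally, $\Omega$ contains balls of radius $2^k$ centered within $C2^k$ of $x_0$. Its recession cone therefore contains a ball of definite radius $2c_0$ about a unit vector $v$. This gives \eqref{slope}.
\end{proof}

Call an interior point \emph{regular} if $\tau$ has directional derivative at least $c_0$ there in some unit direction. There is $\e_0>0$ such that
\begin{equation}\label{reg}
x\text{ is regular if }\tau(x)\le\e_0\text{ and }\beta\big(q,\tau(x)/\e_0\big)\le\e_0^3\text{ for a foot $q$ of }x .
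\end{equation}
To see this, take a sequence of counterexamples with $\e_0\to0$ and rescale by $\tau(x)$. Lemma \ref{convex} applies. Shortest paths to the boundary converge to shortest paths, so \eqref{slope} and the first variation formula give a contradiction.

We use the standard critical point theory of distance functions \cite{Gr}. On an open set of regular points, there is a smooth field $Z$ with $|Z|\le1$ along which $\tau$ increases at a rate greater than $c_0/2$. There are also smooth functions $\tilde\tau$, arbitrarily $C^0$ close to $\tau$, with $Z\tilde\tau>c_0/2$. If all points near the level $\{\tau=s\}$ are regular, put $M[s]=\{\tilde\tau\ge s\}$. Different choices are related by $C^0$ small isotopies. The diffeomorphism type of $M[s]$ is constant along intervals of regular levels, and $M[s]\cong M$ for small $s$.

Two remarks relate this to limits. First, a pair $(Z,\tilde\tau)$ on a compact smooth part of a limit can be transplanted to $M_i$ for large $i$, again because shortest paths converge. It can then be extended over the other regular points by a partition of unity. Second, a smooth point of the limit is regular unless irregular points of the $M_i$ accumulate at it. Indeed, otherwise $\max_{\overline B_t(x)}\tau\ge\tau(x)+c_0t$ for small $t$, and this inequality passes to the limit.

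\begin{proof}[Proof of Theorem \ref{four}]
\emph{Part (a).} The first assertion follows from Proposition \ref{energy}, Theorem \ref{estimates}(ii) and (F3). For the second, pass to a diagonal subsequence along which the radii $r^j$ of Lemma \ref{count} converge, for each $\e=1/k$. Then
\[
\lim_{r\to0}\ \limsup_{i\to\infty}\ \sup_{q\in\Sigma_i}\beta(q,r)=0.
\]
So every tangent cone at a boundary point is a blow-up to which Lemma \ref{convex} applies.

\emph{Part (c).} If the estimate fails at points $x_i$, rescale so that $\tau(x_i)=1$. By (F3), a nonflat Ricci-flat ALE manifold arises, and all its compact subsets embed in the $4$-ball. Chang, Ge and Qing show that this is impossible, in the proof of \cite[Theorem 1.1]{CGQ}.

\emph{Part (b).} Let $M_i\in\mathcal E$ be any sequence. We pass to subsequences freely, and show that one of them has constant diffeomorphism type.

By \eqref{reg} and Lemma \ref{count}, the irregular points with $\tau\le\e_0$ lie in boundedly many sets
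\[
\{\tau\ge r_i^j/C\}\cap B_{Cr_i^j}(q_i^j).
\]
Sort the radii that tend to zero into groups with bounded ratios. Let $s_i^1\ll\dots\ll s_i^k\ll1$ represent these groups. The levels that lie between two groups, or below the first, are regular.

Choose a small $s_*>0$ so that the remaining irregular points, and the singular points of $X^\circ$, all lie in $\{\tau>2s_*\}$. Then $M_i[s_*]$ converges to $X[s_*]$, smoothly near the boundary. By (F4), its diffeomorphism type is constant along a subsequence. It therefore suffices to show that crossing one group changes the type in one of finitely many ways.

Rescale so that this group has scale $1$. Sort its centers by bounded mutual distance. This gives finitely many blow-ups $(Y,q)$, whose base points move infinitely far apart. There are $a,b_0>0$ such that in each of them the set $\{\tau>2a\}\cap B_{b_0}(q)$ contains all singular points and all limits of irregular points. Put $C_1=2+2/c_0$.

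\emph{Claim.} There is $b>2b_0$ such that, in each $Y$, the set $\{\tilde\tau=b\}\cap\overline B_{C_1b}(q)$ lies in the interior of a smooth closed $3$-ball $\mathcal D\subset\{\tilde\tau=b\}$.

By Lemma \ref{count}, for each integer $l$ there is $b_l\ge l$ such that $\beta(\cdot,l\,b_l)\le l^{-3}$ on $\Sigma_i$ for all large $i$ in a subsequence. By a diagonal argument and Lemma \ref{convex}, the rescalings $b_l^{-1}Y^\circ$ subconverge smoothly to a convex set $\Omega$. By \eqref{slope} and convexity, the smoothed level $\{\tilde\tau=1\}$ of $\Omega$ is an entire graph in the direction $v$. So each of its compact subsets lies in a smooth $3$-ball. Transplanting this ball to $Y$ proves the claim, with $b=b_l$ for large $l$.

A flow line of $Z$ between the levels $a$ and $b$ has length at most $2b/c_0$. The downward flow lines from $\{\tilde\tau=b\}\setminus\operatorname{int}\mathcal D$ therefore avoid $B_{b}(q)$, and they sweep out a product region. Let $W$ be the closure of the complement of this region in $\{a\le\tilde\tau\le b\}$. Points far from $q$ flow upward to points outside $\mathcal D$, so $W$ is compact. Its boundary, which has corners, lies in the smooth part of $Y^\circ$.

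Transplant this construction to $M_i$ near each base point. We obtain compact domains $W_i$, which have finitely many diffeomorphism types by (F4). The rest of $\{a\le\tilde\tau\le b\}$ is a product. Hence $M_i[a]$ is the boundary connected sum of $M_i[b]$ with these domains. By the disk theorem, such a sum is determined by its summands, up to finitely many choices of boundary components and orientations. Descending through the $k$ groups completes the proof.
\end{proof}

\section{A Stability Theorem}\label{sec:stab}

Let $N\subset\R^n$ be a compact convex body with smooth boundary. Assume that its second fundamental form $S_0$ is positive definite. Write $h_0$, $H_0$ and $\nu_0$ for the metric, mean curvature and normal of $\partial N$, and put $N_\e=\{x\in N:\dist(x,\partial N)\ge\e\}$.

\begin{theorem}\label{stability}
For all small $\e>0$ and all $0<\alpha<1$ there is $\delta=\delta(N,\e,\alpha)>0$ with the following property. Let $(M,g)$ be compact and connected, with $\partial M=\partial N$. Assume that $M$ is spin or that $n\le7$. Suppose that $H\ge0$ at one point and that
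\[
|\Ric_g|\le\delta,\qquad\|h-h_0\|_{C^2}\le\delta .
\]
Let $F:M\to N$ be the harmonic extension of the inclusion $\partial N\subset\R^n$. Then $F$ restricts to a diffeomorphism $F^{-1}(N_\e)\to N_\e$, and
\[
\|(F^{-1})^*g-g_{Euc}\|_{C^{1,\alpha}(N_\e)}\le\e .
\]
The rest of $M$ lies within distance $2\e$ of $\partial M$ and has volume at most $C(N)\e$. If $\Ric_g=0$ and $h=h_0$, then $F$ is an isometry.
\end{theorem}

The proof plays Herglotz's integral formula against the Shi--Tam inequality. A similar comparison is used in \cite{CWY} for rigidity in dimension three.

We need the inequality in the following form \cite{ST,Mi,EMW}. Let a compact connected manifold, spin or of dimension at most seven, have $R_g\ge0$, boundary metric $h_0$ and $H>0$. Then $\int H\le\int H_0$. The metric may have a corner along an interior hypersurface across which the mean curvatures agree.

\begin{proof}
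Consider a sequence $(M_i,g_i)$ satisfying the hypotheses with $\delta_i\to0$. By \eqref{gauss},
\begin{equation}\label{sig}
H_i^2-|S_i|^2\to H_0^2-|S_0|^2>0\quad\text{uniformly.}
\end{equation}
So $H_i\ge c$ and $|S_i|\le H_i$ for large $i$. By \eqref{riccati}, $\tr S(t)$ increases along normal geodesics and would become infinite in bounded time. Thus $\Delta\tau_i\le0$ in the barrier sense, and $\tau_i\le D$ for a fixed $D$. The $M_i$ therefore lie in one class $\mathcal R$.

\emph{Step 1: $\limsup\int H_i\le\int H_0$.}
Solve $\Delta\xi=-1$ with $\xi|_\Sigma=0$. The barrier $D\tau-\tau^2/2$ shows that $0\le\xi\le D\tau$. For a suitable constant $C$, the metric $(1+C\delta_i\xi)^{4/(n-2)}g_i$ has nonnegative scalar curvature. Its boundary metric is $h_i$, and its mean curvature is $\tilde H_i=H_i+O(\delta_i)>0$.

Fix $t_0>0$, and on $\Sigma\times[0,t_0]$ put
\[
k_t=(1+t)^2\big((1-t/t_0)h_i+(t/t_0)h_0\big).
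\]
For large $i$, the slices of $dt^2+k_t$ are strictly convex and have positive scalar curvature. The quasi-spherical equation therefore has a positive solution $u$ on the whole cylinder, for any positive initial value \cite{EMW}. This means that $u^2dt^2+k_t$ is scalar-flat. We choose the initial value so that the slice $t=0$ has mean curvature $\tilde H_i$.

In this metric, the Gauss equation and convexity give
\[
\frac d{dt}\int_{\Sigma\times\{t\}}H=\frac12\int_{\Sigma\times\{t\}}u\,\big(H^2-|S|^2+R_{k_t}\big)\ge0 .
\]
Attach the cylinder to $M_i$, and apply the Shi--Tam inequality for the body $(1+t_0)N$. We get $\int\tilde H_i\le(1+t_0)^{n-2}\int H_0$. Now let $i\to\infty$ and then $t_0\to0$.

\emph{Step 2: $H_i\to H_0$ in $L^1$.}
Place the origin inside $N$. Let $\mathbf x$ be the position vector of $\partial N$, and put $p=\mathbf x\cdot\nu_0>0$. The $h_0$-Hessian of $|\mathbf x|^2/2$ is $h_0-pS_0$. Its $h_i$-Hessian differs from this by $o(1)$.

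On symmetric tensors consider the form $\mathcal Q(A,B)=\tr A\,\tr B-\langle A,B\rangle$, taken with respect to $h_i$. It has Lorentzian signature. By the Codazzi equation, $H_ih_i-S_i$ has divergence $O(\delta_i)$. Pair this tensor with the Hessian of $|\mathbf x|^2/2$ and integrate. Do the same for $\partial N\subset\R^n$. Since $\int|S_i|\le C$, we obtain
\[
(n-2)\int H_i=\int p\,\mathcal Q(S_i,S_0)+o(1),\qquad(n-2)\int H_0=\int p\,\mathcal Q(S_0,S_0)+o(1).
\]

Write $S_i=a_iS_0+B_i$ with $\mathcal Q(S_0,B_i)=0$. Both $S_i$ and $S_0$ are timelike with positive trace, so $a_i>0$. Also $\mathcal Q(B_i,B_i)\le-c|B_i|^2$. Hence \eqref{sig} gives
\[
c|B_i|^2\le(a_i^2-1)\,\mathcal Q(S_0,S_0)+o(1)
\]
uniformly. In particular $a_i\ge1-o(1)$. By Step 1, $\int p\,(a_i-1)\mathcal Q(S_0,S_0)\le o(1)$. So $a_i\to1$ in $L^1$. By the Cauchy--Schwarz inequality, $B_i\to0$ in $L^1$ as well.

\emph{Step 3: the harmonic maps.}
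The maps $F_i$ take values in $N$ by the maximum principle. They are uniformly Lipschitz by Proposition \ref{gradient}. Put $w_i=\partial_\nu F_i$.

Integrate Bochner's formula, and sum \eqref{bdry} over the components of $F_i$. Use $\Delta_{h_i}\mathbf x=-H_0\nu_0+o(1)$, Step 2, and the bound on $w_i$. This gives
\[
\int_{M_i}|\nabla^2F_i|^2=\int_\Sigma\big(2H_0\,w_i\cdot\nu_0-H_i-H_i|w_i|^2\big)+o(1)=-\int_\Sigma H_0|w_i-\nu_0|^2+o(1).
\]
So $\nabla^2F_i\to0$ in $L^2(M_i)$ and $w_i\to\nu_0$ in $L^2(\Sigma)$.

Put $e_i=|F_i^*g_{Euc}-g_i|$. Then $\int_\Sigma e_i\to0$ and $|\nabla e_i|\le C|\nabla^2F_i|$. Integration along normal geodesics with \eqref{jac} yields
\[
\int_{M_i}e_i\le C\int_\Sigma e_i+C\int_{M_i}|\nabla e_i|\longrightarrow0 .
\]

Pass to a limit $X$ as in Theorem \ref{precompact}. The $F_i$ subconverge uniformly to a map $F:X\to N$ that is the identity on $\Sigma$. By (F2), $X^\circ$ has no singular points, and $F$ is a local isometry on it. Being open, $F$ maps $X^\circ$ into $\operatorname{int}N$. This restriction is proper, so it is a covering map. As $X^\circ$ is connected, it is a Riemannian isometry onto $\operatorname{int}N$. In particular $\tau=\dist(F,\partial N)$.

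Elliptic regularity gives $F_i\to F$ in $C^{2,\alpha}$ on compact subsets of $X^\circ$. Together with \eqref{HK}, this shows that the conclusions hold for large $i$ in the subsequence. The existence of $\delta$ follows by contradiction.

If $\Ric_g=0$ and $h=h_0$, apply the argument to the constant sequence.
\end{proof}

\end{document}
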